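\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\smp}{\mathcal{SP}}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\pp}{\mathfrak p}
\newcommand{\alb}{{\boldsymbol\alpha}}
\newcommand{\btb}{{\boldsymbol\beta}}
\newcommand{\gmb}{{\boldsymbol\gamma}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\bg}{{\mathbf g}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}
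\newcommand{\one}{{\mathbf 1}}

\begin{document}

\title[Regularity of symbolic powers by rounding]{Asymptotic regularity of symbolic powers of monomial ideals by rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be a monomial ideal in $r$ variables, and let $\omega$ stand for the maximal generating degree. Dung, Hien, Nguyen and Trung proved that $\omega(I^{(n)})/n$ and $\reg(I^{(n)})/n$ both tend to $\delta(I)$, the largest coordinate sum of a vertex of the symbolic polyhedron of $I$. We derive this theorem from one elementary rounding lemma. The proof needs no integral closures, reductions, Rees algebras or equations of facets. It also shows that, for every $n$, both invariants lie within $r(r-1)\omega(I)$ of $\delta(I)n$, whereas the original error terms involve $\omega(I)^{r-1}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field and $I$ a non-zero proper homogeneous ideal of $R=k[x_1,\ldots,x_r]$. This paper concerns the growth of the regularity $\reg I^{(n)}$ and of the maximal generating degree $\omega(I^{(n)})$ of the \emph{symbolic powers}
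\[
I^{(n)}=\bigcap_{\pp\in\Min(I)}(I^nR_\pp\cap R).
\]

For ordinary powers, both invariants are linear in $n$ for $n\gg0$, by Cutkosky--Herzog--Trung \cite{CHT} and Kodiyalam \cite{K}. Herzog, Hoa and Trung \cite[Question 2]{HeHoT} asked whether $\reg I^{(n)}/n$ always converges. H\`a and T.N. Trung \cite{HaT} recently showed that it can tend to infinity, even when $I$ is prime. For squarefree monomial ideals, convergence was established by Hoa and T.N. Trung \cite[Theorem 4.9]{HoaTr}, and later, using splittings, by Monta\~no and N\'u\~nez-Betancourt \cite{MN}.

Suppose now that $I$ is any non-zero proper monomial ideal, and that $Q_1,\ldots,Q_s$ are its primary components at the minimal primes. Writing $NP$ for the Newton polyhedron and $|\bv|$ for the sum of the coordinates of $\bv$, put
\[
\smp(I)=\bigcap_{i=1}^s NP(Q_i),\qquad
\delta(I)=\max\{|\bv| : \bv\text{ is a vertex of }\smp(I)\}.
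\]

\begin{thm}[Dung--Hien--Nguyen--Trung {\cite[Theorem 1.3]{DHNT}}]
\label{thm_limits}
Every non-zero proper monomial ideal $I$ satisfies
\[
\lim_{n\to\infty}\frac{\omega(I^{(n)})}{n}=\lim_{n\to\infty}\frac{\reg I^{(n)}}{n}=\delta(I).
\]
\end{thm}

We know of two proofs. The one in \cite{DHNT} passes back and forth between the generators of $I^{(n)}$ and those of $\overline{Q_1^n}\cap\cdots\cap\overline{Q_s^n}$. It relies on a reduction theorem for integral closures of powers of monomial ideals, and on a bound for the coefficients in the equations of the facets of a Newton polyhedron.

H\`a, H.D. Nguyen and T.T. Nguyen \cite[Theorem 3.4 and Section 5]{HNN} obtain Theorem \ref{thm_limits} from a more general result on noetherian graded families. That route uses the finite generation of the symbolic Rees algebra \cite{HHT} and the theorem of Trung and Wang on $\reg I^nM$ \cite{TW}. To identify the limit, it also uses a description of noetherian families of monomial ideals \cite[Theorem 3.4]{HaN} and a theorem of Hoa on powers of monomial ideals \cite[Theorem 2.7]{Hoa}.

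\begin{quest}
\label{quest_direct}
Can the degrees of the generators and syzygies of $I^{(n)}$ be compared with the vertices of $\smp(I)$ directly, without an auxiliary family of ideals?
\end{quest}

We answer Question \ref{quest_direct} affirmatively. The direct comparison gives the following estimate, and Theorem \ref{thm_limits} follows on dividing by $n$.

\begin{thm}[Theorems \ref{thm_lower} and \ref{thm_upper}]
\label{thm_main}
For every non-zero proper monomial ideal $I$ of $R$ and every $n\ge1$,
\[
\delta(I)n-r(r-1)\omega(I)\le\omega(I^{(n)})\le\reg I^{(n)}\le\delta(I)n+r(r-1)\omega(I).
\]
\end{thm}

These bounds sharpen those of \cite[(3.1) and Lemma 3.7]{DHNT}, where the error terms in the outer two inequalities are at least $r^3\omega(I)^{r-1}$. For squarefree ideals, a better upper bound is due to Hien and T.N. Trung \cite{HiT}.

Both halves of Theorem \ref{thm_main} rest on Lemma \ref{lem_rounding}. There we express a point of $t\,NP(Q)$ through the generators of $Q$, and replace each coefficient by the largest integer \emph{strictly} below it. Strictness leaves room to lower every positive exponent by one, which is what the Koszul complex requires. This makes both the integral closures and the facet estimates unnecessary. The only outside results we need are the theorems of Carath\'eodory and Minkowski, and the fact that Koszul homology computes $\Tor$.

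Several ingredients have precedents. Lemma \ref{lem_rounding} is the monomial case of Skoda's containment $\mathcal J(Q^{n+r-1})\subseteq Q^n$ \cite[Section 9.6]{L}, read through Howald's formula for multiplier ideals \cite{How}, although our proof uses neither. Rounding after an application of Carath\'eodory's theorem is a familiar device in the study of normal monomial ideals; see \cite{RRV}. From \cite[Lemmas 3.4, 3.5 and 3.7]{DHNT} we keep three ideas: using the pure powers in a primary component, splitting $\smp(I)$ as a polytope plus an orthant, and testing Betti degrees one variable at a time. No result of \cite{DHNT} is assumed.

The paper is arranged as follows. Section \ref{sect_prelim} collects the background, and Section \ref{sect_limit} proves Theorem \ref{thm_main}. Section \ref{sect_cover}, which is not needed for that proof, checks directly the examples of \cite{DHNT} in which $\reg I^{(n)}-\delta(I)n$ is not eventually constant.

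\section{Preliminaries}
\label{sect_prelim}

Vectors in $\R^r$ are compared and rounded coordinatewise. We write $\be_1,\ldots,\be_r$ for the standard basis, $\one$ for $(1,\ldots,1)$, and $\R_+$ for the non-negative reals.

\subsection{Regularity}
For a non-zero monomial ideal $J$, set
\[
t_i(J)=\sup\{|\alb| : \alb\in\N^r,\ \Tor_i^R(k,J)_\alb\ne0\}.
\]
Then $\omega(J)=t_0(J)$ and $\reg J=\max_i\,(t_i(J)-i)$, so that
\begin{equation}
\label{eq_reg}
\omega(J)\le\reg J\le\max_i t_i(J).
\end{equation}
The next lemma is a form of the standard fact that the upper Koszul simplicial complex at a Betti degree is not a cone.

\begin{lem}
\label{lem_Koszul}
Assume that $\Tor_i^R(k,J)_\alb\ne0$. Then $x^\alb\in J$. Moreover, for each $j$ with $\alpha_j>0$ there is $\gmb\in\N^r$ such that
\[
\gmb\ge\alb-\one,\qquad x^\gmb\notin J,\qquad x_jx^\gmb\in J.
\]
\end{lem}

\begin{proof}
The Koszul complex $K=K(x_1,\ldots,x_r;J)$ has homology $\Tor^R(k,J)$. Its strand $K_\alb$ has a basis indexed by those $\tau\in\{0,1\}^r$ for which $\tau\le\alb$ and $x^{\alb-\tau}\in J$. As $K_\alb\ne0$, we get $x^\alb\in J$.

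Multiplication by $x_j$ is an injective chain map $K_\alb\to K_{\alb+\be_j}$ that preserves the indices of basis elements. It is zero on homology, because $x_j$ annihilates $\Tor^R(k,J)$. Since $K_\alb$ has non-zero homology, the map is not an isomorphism. Hence some index $\tau$ occurs for $\alb+\be_j$ but not for $\alb$. As $\alpha_j>0$, we still have $\tau\le\alb$. Take $\gmb=\alb-\tau$.
\end{proof}

\subsection{Symbolic powers and Newton polyhedra}
From now on, $I$ is a non-zero proper monomial ideal and $d=\omega(I)$.

A minimal prime $\pp$ of $I$ is generated by variables. Let $Q\subseteq\pp$ be the ideal obtained by substituting $1$ for all other variables in the monomial generators of $I$, so that $IR_\pp=QR_\pp$. If $x_j\in\pp$, then by the minimality of $\pp$ some minimal generator of $I$ involves no other variable of $\pp$, whence $x_j^d\in Q$. Thus $Q^n$ is generated by monomials in the variables of $\pp$ and contains a power of each. It is therefore $\pp$-primary, and $I^nR_\pp\cap R=Q^n$. These ideals $Q$ are the components $Q_1,\ldots,Q_s$, and we recover the usual formula
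\begin{equation}
\label{eq_symbolic}
I^{(n)}=Q_1^n\cap\cdots\cap Q_s^n.
\end{equation}

The Newton polyhedron of a non-zero monomial ideal $Q$ is
\[
NP(Q)=\conv\{\bg : x^\bg\text{ is a minimal generator of }Q\}+\R_+^r.
\]
The exponent of any monomial in $Q^n$ lies in $n\,NP(Q)$. Hence
\begin{equation}
\label{eq_exponent}
x^\alb\in I^{(n)}\ \Longrightarrow\ \alb\in n\smp(I).
\end{equation}
By Minkowski's theorem \cite[Chapter 8]{S}, a non-empty polyhedron containing no line is the sum of its recession cone and the convex hull of its vertices. Since $\smp(I)$ lies in $\R_+^r$ and is stable under adding $\R_+^r$, this gives
\begin{equation}
\label{eq_Minkowski}
\smp(I)=\conv\{\text{vertices of }\smp(I)\}+\R_+^r.
\end{equation}

\begin{lem}
\label{lem_variable}
Let $Q$ be one of $Q_1,\ldots,Q_s$, and let $1\le j\le r$ and $n\ge1$.
\begin{enumerate}[\quad\rm(i)]
\item If $x_j\notin\sqrt Q$, then $Q^n:x_j=Q^n$, and whether a vector of $\R_+^r$ belongs to $NP(Q)$ does not depend on its $j$-th coordinate.
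\item If $x_j\in\sqrt Q$, then $n\,NP(Q)+cd\,\be_j\subseteq(n+c)\,NP(Q)$ for every real $c\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (i), no minimal generator of $Q$ involves $x_j$. In case (ii), the convex set $NP(Q)$ contains $d\,\be_j$, because $x_j^d\in Q$.
\end{proof}

\section{Linear bounds for the generating degree and the regularity}
\label{sect_limit}

We begin with the lower bound, in a slightly stronger form than announced.

\begin{thm}
\label{thm_lower}
For all $n\ge1$, one has $\omega(I^{(n)})\ge\delta(I)(n+r-1)-r(r-1)d$.
\end{thm}

The following lemma will serve for the upper bound as well.

\begin{lem}
\label{lem_rounding}
Let $Q$ be a non-zero monomial ideal, $n\ge1$ an integer, and $t>n+r-1$ a real number. If $\bb\in t\,NP(Q)$, then $x^\gmb\in Q^n$ for every $\gmb\in\N^r$ with $\gmb\ge\bb-\one$.
\end{lem}

\begin{proof}
By Carath\'eodory's theorem, $\bb/t\ge\bp$ for some point $\bp$ of a simplex whose vertices are exponents of generators of $Q$. If this simplex has $r+1$ vertices, decrease the first coordinate of $\bp$ until $\bp$ reaches a proper face. We may therefore write
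\[
\bb\ge\lambda_1\bg_1+\cdots+\lambda_q\bg_q,
\]
where $q\le r$, each $x^{\bg_l}$ lies in $Q$, and the $\lambda_l$ are positive with sum $t$.

Let $\mu_l\in\N$ be the integer with $\lambda_l-1\le\mu_l<\lambda_l$, and put $\btb=\sum_l\mu_l\bg_l$. The integer $\sum_l\mu_l$ is at least $t-r>n-1$, so $x^\btb\in Q^n$. If $\beta_j>0$, then some $\bg_l$ has a positive $j$-th coordinate, and so $\beta_j<b_j\le\gamma_j+1$. Hence $\btb\le\gmb$, and $x^\gmb\in Q^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_lower}]
Choose a vertex $\bv$ of $\smp(I)$ with $|\bv|=\delta(I)$. Let $c>r-1$ be real and put $t=n+c$. By Lemma \ref{lem_rounding}, the monomial $x^{\lfloor t\bv\rfloor}$ lies in every $Q_i^n$. So $I^{(n)}$ has a minimal generator $x^\alb$ with $\alb\le t\bv$.

We claim that $\alpha_j\ge tv_j-cd$ for all $j$. If this fails for some $j$, there is $\varepsilon>0$ with
\[
t\bv-\varepsilon\be_j\ge\alb+cd\,\be_j.
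\]
Then $t\bv-\varepsilon\be_j$ lies in every $t\,NP(Q_i)$. Indeed, if $x_j\notin\sqrt{Q_i}$, apply Lemma \ref{lem_variable}(i) to $\bv\in NP(Q_i)$; otherwise apply Lemma \ref{lem_variable}(ii) to $\alb\in n\,NP(Q_i)$. Thus both points $t\bv\pm\varepsilon\be_j$ belong to $t\smp(I)$, which is impossible since $t\bv$ is a vertex of it.

Summing over $j$ gives $\omega(I^{(n)})\ge|\alb|\ge\delta(I)(n+c)-rcd$. Now let $c$ tend to $r-1$.
\end{proof}

We turn to the upper bound, which holds for all syzygies at once.

\begin{thm}
\label{thm_upper}
For all $i\ge0$ and $n\ge1$, one has $t_i(I^{(n)})\le\delta(I)n+r(r-1)d$.
\end{thm}

\begin{proof}
Let $\Tor_i^R(k,I^{(n)})_\alb\ne0$. Then $x^\alb\in I^{(n)}$ by Lemma \ref{lem_Koszul}, so \eqref{eq_exponent} and \eqref{eq_Minkowski} allow us to write
\[
\alb=n\bp+\bu,\qquad\text{where }\bp\in\smp(I),\quad|\bp|\le\delta(I),\quad\bu\in\R_+^r.
\]
It suffices to prove that $u_j\le(r-1)d$ for each $j$.

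Suppose that $u_j=cd$ with $c>r-1$. Then $\alpha_j>0$. By Lemma \ref{lem_Koszul} and \eqref{eq_symbolic}, there are a vector $\gmb\ge\alb-\one$ in $\N^r$ and a component $Q\in\{Q_1,\ldots,Q_s\}$ such that $x^\gmb\notin Q^n$ and $x_jx^\gmb\in Q^n$. Lemma \ref{lem_variable}(i) forces $x_j\in\sqrt Q$. Since $\alb\ge n\bp+cd\,\be_j$, Lemma \ref{lem_variable}(ii) shows that $\alb\in(n+c)\,NP(Q)$. But then $x^\gmb\in Q^n$ by Lemma \ref{lem_rounding}, a contradiction.
\end{proof}

Theorems \ref{thm_lower} and \ref{thm_upper}, together with \eqref{eq_reg}, prove Theorem \ref{thm_main} and hence Theorem \ref{thm_limits}.

\section{Cover ideals}
\label{sect_cover}

Identify the vertices of a finite simple graph $G$ with variables. The \emph{cover ideal} $J(G)$ is the intersection of the ideals $(x,y)$ over the edges $xy$ of $G$. By \eqref{eq_symbolic}, a monomial lies in $J(G)^{(n)}$ exactly when its exponents at the two ends of each edge add up to at least $n$.

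The next statement is \cite[Theorems 1.5 and 1.6]{DHNT}, where it is proved by means of the linearity defect. Selvaraja \cite{Sel} showed, for a larger class of graphs, that the ideals in question have linear quotients; see also Gu--H\`a--Skelton \cite{GHS} and Lu--Wang \cite{LW}. We only point out that an explicit list of generators makes both parts quick to check.

\begin{thm}
\label{thm_cover}
Let $H$ be a graph on $x_1,\ldots,x_m$. Form $G$ by attaching one or more new leaves to every $x_i$, and put $J=J(G)$. Let $n\ge1$.
\begin{enumerate}[\quad\rm(1)]
\item The ideal $J^{(n)}$ is componentwise linear, and $\reg J^{(n)}=\omega(J^{(n)})$.
\item If $H$ is complete, $m\ge3$, and every $x_i$ receives exactly $p\ge2$ leaves, then
\[
\reg J^{(n)}=\omega(J^{(n)})=(m+p-1)n+(m-2)(p-1)\lfloor n/2\rfloor.
\]
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $Y_i$ be the product of the new leaves at $x_i$. Let $A$ be the set of all $\ba\in\{0,\ldots,n\}^m$ with $a_i+a_j\ge n$ for each edge $x_ix_j$ of $H$. For $\ba\in A$, the monomial
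\[
f_\ba=\prod_{i=1}^m x_i^{a_i}Y_i^{\,n-a_i}
\]
lies in $J^{(n)}$, and none of these monomials divides another. A monomial of $J^{(n)}$ with exponent $b_i$ at each $x_i$ is divisible by $f_\ba$, where $a_i=\min\{b_i,n\}$. So the $f_\ba$ are the minimal generators of $J^{(n)}$.

List them so that $|\ba|$ never increases. If $f_\bb$ precedes $f_\ba$, then $b_i>a_i$ for some $i$, so $x_i$ divides $f_\bb/\gcd(f_\bb,f_\ba)$. Moreover $\ba+\be_i\in A$, the generator $f_{\ba+\be_i}$ precedes $f_\ba$, and $x_if_\ba=Y_if_{\ba+\be_i}$. Hence the colon by $f_\ba$ of the ideal of earlier generators is generated by variables. In other words, $J^{(n)}$ has linear quotients with respect to its minimal generators. Such an ideal is componentwise linear, and its regularity equals its maximal generating degree \cite[Theorem 8.2.15 and Corollary 8.2.14]{HH}.

(2) Here $\deg f_\ba=mpn-(p-1)|\ba|$. The two smallest coordinates of $\ba\in A$ have sum at least $n$, so each remaining coordinate is at least $\lceil n/2\rceil$. Therefore
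\[
|\ba|\ge n+(m-2)\lceil n/2\rceil=(m-1)n-(m-2)\lfloor n/2\rfloor,
\]
with equality at $\ba=(\lfloor n/2\rfloor,\lceil n/2\rceil,\ldots,\lceil n/2\rceil)\in A$. Substituting this value gives the formula.
\end{proof}

\begin{rem}
In case (2), Theorem \ref{thm_limits} gives $\delta(J)=m(p+1)/2$. The difference $\reg J^{(n)}-\delta(J)n$ is then $0$ for even $n$ and $-(m-2)(p-1)/2$ for odd $n$. So the error term in the lower bound of Theorem \ref{thm_main} cannot be dropped, even for squarefree ideals and large $n$. We do not claim that the constant $r(r-1)\omega(I)$ is optimal.
\end{rem}

\end{document}
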